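\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\s}{\sigma}

\begin{document}

\title{Counting the prime factors of knots\\ on a positive template}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A template is a branched surface whose semi-flow records the knotted
orbits of a hyperbolic flow in dimension three. Sullivan proved that the
knots on a \emph{positive} template have boundedly many prime factors,
which is the positive case of a conjecture of Birman and Williams. We give
a short proof using braid words. The bound it yields is the total number
of branch lines, band crossings and half twists.

\medskip\noindent
\textbf{AMS Classification}\quad 37D45; 57M25

\noindent
\textbf{Keywords}\quad Templates, positive braids, prime knots, composite
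knots
\end{abstract}

\section{Introduction}

The closed orbits of a hyperbolic flow in a 3--manifold can be isotoped
onto a branched surface called a template. Birman and Williams \cite{BW2}
conjectured that the knots on any one template have boundedly many prime
factors. This fails in general \cite{S1,G}, but Sullivan \cite{S2} proved
it for \emph{positive templates}. He takes the factoring spheres provided
by Cromwell's Theorem \cite{C}, classifies the graphs in which they meet
the template, splits the template to remove the trees, and bounds the
remaining components case by case. We also start from Cromwell's Theorem,
but apply it to the braid word of the orbit. Each branch line, band
crossing and half twist singles out at most one generator of the braid
group, and a factor that uses none of these generators is unknotted.
Section 2 describes templates, Section 3 restates Cromwell's Theorem for
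words, and Section 4 gives the proof. General references are \cite{GHS}
for templates and \cite{BZ} for knots and braids.

\section{Templates}

A \emph{template} is a compact branched surface with a semi-flow, built
from finitely many charts connected by \emph{bands} of parallel flow
lines. In a \emph{joining chart} two bands merge into one along a
\emph{branch line}. In a \emph{splitting chart} one band divides into two,
and the flow lines between them leave the template.

A template in $\mathbb{R}^3$ is \emph{braided} if the angle about the
$z$--axis increases along the semi-flow; Franks and Williams \cite{FW}
showed that this can always be arranged. As in \cite[Section 4]{S2}, a
braided template is drawn so that its projection to the $xy$--plane is
one-to-one except at finitely many places. We call these \emph{sites}.
There are three kinds.
\begin{itemize}
\item At a \emph{half twist} a band turns over.
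\item At a \emph{band crossing} a band passes over its neighbor.
\item At a \emph{join} two neighboring bands overlap, one above the other,
      and merge along a branch line.
\end{itemize}
After narrowing the bands and shrinking the sites, we may assume that the
sites and the splitting charts lie in disjoint sectors about the axis.

The template is \emph{positive} if all crossings of flow lines have the
same sign. Reflection does not change the number of prime factors of a
knot, so we take this sign to be $+$. At a band crossing or a join, flow
lines of the same band do not cross. If the template is positive, two flow
lines of different bands cross there at most once: the same one is always
on top, so successive crossings would have opposite signs.

The simplest example is the Lorenz template, whose only site is a join.
Birman and Williams \cite{BW1} described the braids that occur at this
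join, and Williams \cite{W} proved that the resulting knots are prime.
Hatoom \cite{H} has studied primeness on another particular positive
template by means of diagrams. Composite knots appear once both bands of
the Lorenz template are given positive twists; their factors are
described in \cite{S3}.

\section{Cromwell's Theorem for Words}

By Schubert's theorem a knot $k$ is a connected sum of prime knots in just
one way, up to order \cite{BZ}. Let $F(k)$ be the number of these factors,
with $F(k)=0$ for the unknot.

In a closed braid on $n$ strands we number the \emph{positions} of the
strands $1,\dots,n$, going outward from the axis. The generator $\s_i$ is
a positive crossing of the strands in positions $i$ and $i+1$. A
\emph{word} will always mean a word in $\s_1,\dots,\s_{n-1}$ without
inverses.

\begin{thm}[Cromwell \cite{C}] \label{thm_C}
If the closure of a word is a composite knot, then some simple closed
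curve in the plane meets the closed braid diagram transversely in exactly
two points, neither of them a crossing, and has crossings on both sides.
\end{thm}

The theorem is usually stated for diagrams without nugatory crossings. If
there is such a crossing, the required curve is obtained by pushing off
it a curve that meets the diagram only there. Other proofs and extensions
are in \cite{O,I,FLO}.

For a word $w$ and a set $I$ of indices, let $w_I$ be the word that
remains when all $\s_i$ with $i\notin I$ are deleted. Suppose the closure
of $w$ is a knot $k$, so that every generator occurs in $w$. We say that
$w$ \emph{breaks} between $i$ and $i+1$ if $w_{\{i,i+1\}}$ is a cyclic
permutation of $\s_i^s\s_{i+1}^t$ for some $s,t\geq1$. The breaks divide
$\{1,\dots,n-1\}$ into intervals, which we call \emph{pieces}. For a piece
$I=[a,b]$, let $k_I$ be the closure of $w_I$ as a braid on the positions
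$a,\dots,b+1$. For example, $\s_1\s_2\s_1\s_4\s_2\s_3\s_4^2$ has the
pieces $\{1,2\}$, $\{3\}$ and $\{4\}$, which give a trefoil, an unknot and
a trefoil.

The following form of Theorem \ref{thm_C} is well known; compare
\cite{BLL,FLO}. We include the translation for completeness.

\begin{lem} \label{lem_pieces}
The knot $k$ is the connected sum of the $k_I$, and each $k_I$ is a prime
knot or an unknot.
\end{lem}

\begin{proof}
If $w$ breaks between $i$ and $i+1$, permute it cyclically so that every
$\s_i$ precedes every $\s_{i+1}$. Distant generators commute, so the word
then equals $w_{[1,i]}\,w_{[i+1,n-1]}$ in the braid group. These two
braids share only the position $i+1$. Hence $k$ is the connected sum of
their closures, both of which must be knots. Their breaks are the
remaining breaks of $w$, and the first claim follows by induction.

Since $w_I$ has no break, it remains to show that a word $v$ whose closure
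is a composite knot has one. The curve of Theorem \ref{thm_C} passes
through two regions of the diagram and crosses two distinct edges, each of
which borders both regions. The winding numbers of the knot about these
regions show that the two edges have the same position $j$, the same inner
region and the same outer region. The edges in position $j$ correspond to
the gaps between letters of the cyclic word $v_{\{j-1,j\}}$, so our two
edges cut this word into two nonempty arcs. One arc has no $\s_{j-1}$,
because the edges share their inner region. One has no $\s_j$, because
they share their outer region. Neither arc can lack both letters, so $v$
breaks between $j-1$ and $j$.
\end{proof}

\section{The Bound}

\begin{thm} \label{thm_main}
Let $T$ be a positive braided template, and let $N=N(T)$ be the total
number of its branch lines, band crossings and half twists. Then
$F(k)\leq N$ for every closed orbit $k$ of $T$.
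\end{thm}

\noindent\textit{Proof.}
Call a word $u$ a \emph{fan with apex $p$}, where $1\leq p\leq n-1$, if
\begin{itemize}
\item for $i>p$, every $\s_i$ in $u_{\{i-1,i\}}$ comes immediately after
      a $\s_{i-1}$, and
\item for $i<p$, every $\s_i$ in $u_{\{i,i+1\}}$ comes immediately after
      a $\s_{i+1}$.
\end{itemize}
Here words are read linearly, not cyclically. Thus the crossings of a fan
spread out from its apex, as in $\s_2\s_1\s_3\s_2$, which has apex $2$.

\begin{lem} \label{lem_fans}
The orbit $k$ is the closure of a product $w$ of at most $N$ fans.
\end{lem}

\begin{proof}
Going once around the axis, we read the braid of $k$ as a product of $N$
braids, one for each site. Discard those without crossings. We show that
each of the others is given by a fan.

A half twist of the strands in positions $p,\dots,q+1$ is given by
\[
u=\s_p\,(\s_{p+1}\s_p)\cdots(\s_q\s_{q-1}\cdots\s_p).
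\]
For $p<i\leq q$ we have $u_{\{i-1,i\}}=\s_{i-1}(\s_i\s_{i-1})^{q-i+1}$, so
$u$ is a fan with apex $p$.

At a band crossing or a join, let $p$ be the starting position of the
outermost strand of the inner band. Only strands of different bands cross,
and each pair does so at most once. So every crossing moves a strand of
the inner band outward and a strand of the outer band inward. A crossing
$\s_i$ with $i>p$ moves a strand of the inner band from position $i$ to
position $i+1$. That strand started in a position at most $p$, so it
arrived in position $i$ by a crossing $\s_{i-1}$. No $\s_{i-1}$ or $\s_i$
occurred while it stayed there, since either would have moved it. This is
the first condition for a fan with apex $p$. The second follows in the
same way from the strands of the outer band.
\end{proof}

Fix this product $w$, together with an apex for each of its fans.

\begin{lem} \label{lem_apex}
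If a piece $I=[a,b]$ of $w$ contains no apex, then $k_I$ is an unknot.
\end{lem}

\begin{proof}
Consider the fans with apex less than $a$, if there are any. Each $\s_a$
in one of them gives a consecutive pair $\s_{a-1}\s_a$ in
$w_{\{a-1,a\}}$. Since $w$ breaks between $a-1$ and $a$, there is at most
one such pair. So these fans contain at most one $\s_a$ altogether. For
$i>a$, each $\s_i$ in one of them is preceded in the same fan by a
$\s_{i-1}$ of its own. By induction on $i$, these fans contain each $\s_i$
with $i\in I$ at most once altogether, and those that occur lie in a
single fan, in increasing order.

By symmetry, the fans with apex greater than $b$ contain each $\s_i$ with
$i\in I$ at most once altogether, and those that occur lie in a single
fan, in decreasing order. There are no other fans. Hence, up to cyclic
permutation,
\[
w_I=(\s_a\s_{a+1}\cdots\s_c)(\s_b\s_{b-1}\cdots\s_d),
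\]
where either bracket may be empty.

If $a<b$, then $w_{\{a,a+1\}}$ is cyclically a subsequence of
$\s_a\s_{a+1}\s_{a+1}\s_a$ containing both letters. So $w$ breaks between
$a$ and $a+1$, which is impossible inside a piece. Therefore $a=b$, and
$w_I$ is $\s_a$ or $\s_a^2$. The closure of $\s_a^2$ has two components,
so $w_I=\s_a$ and $k_I$ is an unknot.
\end{proof}

By Lemma \ref{lem_pieces}, $F(k)$ is the number of pieces $I$ for which
$k_I$ is knotted. The pieces are disjoint, each knotted one contains an
apex, and there are at most $N$ apexes. Thus $F(k)\leq N$. \qed

\begin{rem}
For the Lorenz template $N=1$, and we recover the theorem of Williams
\cite{W}.

The theorem of \cite{S2} asserts that some $N(T)$ exists, but the constant
named in its proof involves only $\dim H_1(T)$ and the number $J$ of
joining charts. A bound of that kind requires a restriction on how often a
band winds about the axis. Indeed, thicken the closure of
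$\s_1^3\s_2^3\cdots\s_r^3$ to a band without half twists. Attach its
innermost strand to a round annulus nearer the axis by a positive join
followed by a splitting chart. The result is a positive braided embedding
of the Lorenz template, and the orbit that runs once along the knotted
band is a sum of $r$ trefoils.

Under such a restriction our proof also gives a bound independent of the
twists and crossings, since it bounds $F(k)$ by the number of
\emph{distinct} apexes. There are $J$ charts of each type, connected by
$3J$ bands. Suppose that each band crosses each half-plane bounded by the
axis at most $t$ times, and that $k$ runs $x_j$ times along the $j$th
band. Counting strands outward from the axis just before a site shows that
each apex in Lemma \ref{lem_fans} has the form
$\varepsilon+\sum_j c_jx_j$, with $\varepsilon\in\{0,1\}$ and
$c_j\in\{0,\dots,t\}$. Hence $F(k)\leq 2(t+1)^{3J}$. For $t=1$ this is
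smaller than the constant of \cite{S2}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BLL}
S. Baader, L. Lewark \& L. Liechti.
Checkerboard graph monodromies.
arXiv:1706.09210.

\bibitem{BW1}
J. Birman \& R. Williams.
Knotted periodic orbits in dynamical systems I: Lorenz's equations.
\emph{Topology} 22 (1983) 47--82.

\bibitem{BW2}
J. Birman \& R. Williams.
Knotted periodic orbits in dynamical systems II: Knot holders for fibered
knots.
\emph{Contemp. Math.} 20 (1983) 1--60.

\bibitem{BZ}
G. Burde \& H. Zieschang.
\emph{Knots}, second edition.
de Gruyter, Berlin, 2003.

\bibitem{C}
P. Cromwell.
Positive braids are visually prime.
\emph{Proc. London Math. Soc.} (3) 67 (1993) 384--424.

\bibitem{FLO}
P. Feller, L. Lewark \& M. Orbegozo Rodriguez.
Homogeneous braids are visually prime.
arXiv:2408.15730.

\bibitem{FW}
J. Franks \& R. Williams.
Entropy and knots.
\emph{Trans. Amer. Math. Soc.} 291 (1985) 241--253.

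\bibitem{G}
R. Ghrist.
Branched two-manifolds supporting all links.
\emph{Topology} 36 (1997) 423--448.

\bibitem{GHS}
R. Ghrist, P. Holmes \& M. Sullivan.
\emph{Knots and Links in Three-Dimensional Flows}.
Lecture Notes in Mathematics 1654, Springer, Berlin, 1997.

\bibitem{H}
Y. Hatoom.
Lorenz equations and the figure eight knot.
arXiv:2406.05730.

\bibitem{I}
T. Ito.
A note on HOMFLY polynomial of positive braid links.
arXiv:2005.13188.

\bibitem{O}
M. Ozawa.
Closed incompressible surfaces in the complements of positive knots.
\emph{Comment. Math. Helv.} 77 (2002) 235--243.

\bibitem{S1}
M. Sullivan.
Composite knots in the figure-8 knot complement can have any number of
prime factors.
\emph{Topology Appl.} 55 (1994) 261--272.

\bibitem{S2}
M. Sullivan.
Knots on a positive template have a bounded number of prime factors.
\emph{Algebr. Geom. Topol.} 5 (2005) 563--576.

\bibitem{S3}
M. Sullivan.
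Factoring families of positive knots on Lorenz-like templates.
\emph{J. Knot Theory Ramifications} 17 (2008) 1175--1187.

\bibitem{W}
R. Williams.
Lorenz knots are prime.
\emph{Ergodic Theory Dynam. Systems} 4 (1984) 147--163.

\end{thebibliography}
\end{document}
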